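\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Conf}{\mathtt{Conf}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Tverberg's theorem fails for good covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{52A35, 52A37, 55R80}

\keywords{topological Tverberg theorem, good cover, star-shaped set, discretized configuration space, almost embedding}

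\begin{document}

\begin{abstract}
  B\'ar\'any and Kalai asked whether the topological Tverberg theorem holds for every number $r$ of faces when the images of the faces form a good cover. We show that it fails for every $r$ that is not a prime power, in all large dimensions. The counterexample can be chosen piecewise linear, or so that every non-empty intersection of images of faces is star-shaped. This follows from a theorem on arbitrary finite simplicial complexes: an equivariant map from the discretized configuration space to the test sphere yields such a map on an iterated cone. We also characterize the complexes whose Tverberg property persists under coning.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

By Tverberg's theorem \cite{T}, every set of $(d+1)(r-1)+1$ points in $\R^d$ splits into $r$ parts whose convex hulls meet. How much of this depends on convexity has been a guiding question of topological combinatorics, for which we refer to the surveys \cite{BK,BS,BZ}. A continuous map of a simplicial complex into $\R^d$ is called an \emph{almost $r$-embedding} if the images of any $r$ pairwise disjoint faces have no common point. In these terms, Tverberg's theorem says that the simplex $\Delta^{(d+1)(r-1)}$ has no affine almost $r$-embedding into $\R^d$. The following topological Tverberg theorem is due to B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS} for primes, and to \"Ozaydin \cite{O} and Volovikov \cite{V} in general.

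\begin{theorem}
  \label{TTT}
  For a prime power $r$, there is no almost $r$-embedding $\Delta^{(d+1)(r-1)}\to\R^d$.
\end{theorem}

For every other $r$, this is false in high dimensions. The first counterexamples were obtained by Frick \cite{F} from \"Ozaydin's work, the $r$-fold Whitney trick of Mabillard and Wagner \cite{MW1}, and the constraint method of Gromov \cite{G} and Blagojevi\'c, Frick and Ziegler \cite{BFZ1}. See \cite{AMSW,AKS,BFZ2} for improvements. Thus some feature of convex sets is needed for general $r$, and the natural candidate is that their intersections are contractible.

\begin{definition}
  A continuous map $f\colon K\to\R^d$ of a simplicial complex is \emph{good} if the images of the faces form a good cover, that is, if $f(\sigma_1)\cap\cdots\cap f(\sigma_k)$ is empty or contractible for all $k\ge1$ and all faces $\sigma_1,\ldots,\sigma_k$. It is \emph{starlike} if each of these intersections is empty or a star-shaped compact polyhedron.
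\end{definition}

Affine maps are starlike, and starlike maps are good. Much of combinatorial convexity extends to good covers, including Helly's theorem \cite{H}, the fractional Helly and $(p,q)$ theorems \cite{AKMM}, and the colorful Helly theorem \cite{KM}. B\'ar\'any and Kalai \cite[Problem 4.6]{BK} asked whether Tverberg's theorem does too.

\begin{question}
  \label{question}
  Does Theorem \ref{TTT} hold for every $r$ if the map is assumed to be good?
\end{question}

The conjecture stated just before it in \cite{BK}, on affine maps of polytopes, was recently proved for every $r$ by Avvakumov and Karasev \cite{AK}. We answer Question \ref{question} in the negative for every $r$ not covered by Theorem \ref{TTT}. The number of extra vertices can even grow linearly with the dimension.

\begin{theorem}
  \label{counterexample}
  If $r\ge2$ is not a prime power, then there is an integer $D\ge2$ such that for every $d\ge D-1$ and
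  \[
    N=(d+1)(r-1)+\left\lfloor\frac{d+1}{D}\right\rfloor-1,
  \]
  the following maps exist:
  \begin{enumerate}
    \item a piecewise linear good almost $r$-embedding $\Delta^N\to\R^d$;
    \item a starlike almost $r$-embedding $\Delta^N\to\R^d$.
  \end{enumerate}
\end{theorem}

Theorem \ref{counterexample} comes from a result on arbitrary complexes. Following Hasui, Kishimoto, Takeda and Tsutaya \cite{HKTT}, we call a complex \emph{$(d,r)$-Tverberg} if it has no almost $r$-embedding into $\R^d$. They asked which complexes have this property \cite[Question 1.2]{HKTT}, and for prime powers $r$ they found a sufficient condition, which holds for simplicial $((d+1)(r-1)-1)$-spheres. Shorter proofs are given in \cite{KS}. The tool in \cite{HKTT} is the \emph{discretized configuration space} $\Conf_r(K)$, or deleted product, which is the union of all products of $r$ pairwise disjoint faces of $K$. Let $W=\{t\in\R^r\mid t_1+\cdots+t_r=0\}$, and let $S(W^d)$ be the unit sphere of $W^d$. An almost $r$-embedding $K\to\R^d$ induces a map
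\begin{equation}
  \label{test map}
  \Conf_r(K)\to S(W^d)
\end{equation}
which is equivariant for the symmetric group $\Sigma_r$. Converses are known under restrictions on $\dim K$, such as $rd\ge(r+1)\dim K+3$ \cite{MW2,S}; see also \cite{AMSW,MW1}. Our main theorem is a converse with no such restriction, at the price of taking cones. Put
\[
  K_0=K\quad\text{and}\quad K_m=K*\Delta^{(r-1)m-1}\quad(m\ge1).
\]
Thus $K_m$ is the $(r-1)m$-fold cone over $K$. It has $r-1$ new vertices for each of the $m$ dimensions that we add to the target, which is the rate in Tverberg's theorem.

\begin{theorem}
  \label{main}
  Let $K$ be a finite simplicial complex, $r\ge2$ and $d\ge1$. If there is a $\Sigma_r$-map $\Conf_r(K)\to S(W^d)$, then for all sufficiently large $m$ there is a starlike almost $r$-embedding $K_m\to\R^{d+m}$. If $d=1$, then there is also a piecewise linear good almost $r$-embedding $K_m\to\R^{1+m}$.
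\end{theorem}

This gives a complete answer to the stable form of the question of \cite{HKTT}. We write $K^{*r}_\Delta$ for the $r$-fold deleted join of $K$.

\begin{corollary}
  \label{stable}
  For a finite simplicial complex $K$, $r\ge2$ and $d\ge1$, the following are equivalent.
  \begin{enumerate}
    \item $K_m$ is $(d+m,r)$-Tverberg for every $m\ge0$.
    \item There is no good almost $r$-embedding $K_m\to\R^{d+m}$ for any $m\ge0$.
    \item There is no $\Sigma_r$-map $\Conf_r(K_m)\to S(W^{d+m})$ for any $m\ge0$.
  \end{enumerate}
  If $r$ is a prime, then they are also equivalent to the following.
  \begin{enumerate}
    \item[(4)] There is no $\Z/r$-map $K^{*r}_\Delta*S(W^m)\to S(W^{d+1+m})$ for any $m\ge0$.
  \end{enumerate}
\end{corollary}

The proof of Theorem \ref{main} uses no Whitney trick. Its basic operation adds one coordinate and $r-1$ coincident points to an affine map. This is the standard way of raising the dimension in Tverberg's theorem \cite{dL}, except that we let the new coordinate be an arbitrary linear function on the old vertices. In an $r$-fold intersection, the new coordinate then records the maximum of this function over the $r$ points (Section \ref{stabilization}). With enough new coordinates, each of the $r$ points determines the other $r-1$, and the equivariant map \eqref{test map} becomes a function of a single point (Section \ref{separation}). A further round of the same operation lets us remove the interiors of certain convex hulls. This destroys all $r$-fold intersections of disjoint faces. We keep the remaining intersections contractible by adding cones, in the spirit of the constraint method (Sections \ref{starlike map} and \ref{PL map}). Corollary \ref{stable} is proved in Section \ref{stable property}. For $r=2$, the effect of joins on the deleted product criterion has been studied by different methods in \cite{Me,P}.

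\section{Stabilization}\label{stabilization}

This section introduces the operation on affine maps and proves its two basic properties. We fix $r\ge2$. All complexes are finite, and faces are non-empty and identified with their vertex sets. A complex $K$ with vertex set $V$ is realized in the standard simplex of $\R^V$. For $x\in\R^V$, let $s(x)=\sum_vx_v$, and let $x^+$ be the vector with coordinates $\max(x_v,0)$. For non-zero $x\ge0$, put $[x]=x/s(x)$. Then $\Conf_r(K)$ is the space of $r$-tuples of points of $K$ with pairwise disjoint supports.

\begin{definition}
  A \emph{configuration} of dimension $k$ on $K$ is a linear map $A\colon\R^V\to\R^{k+1}$ such that $\ell\circ A=s$ for some linear functional $\ell$. A \emph{Tverberg tuple} of $A$ is a point $(x_1,\ldots,x_r)\in\Conf_r(K)$ with $Ax_1=\cdots=Ax_r$. The compact space of all Tverberg tuples is denoted by $T(A)$.
\end{definition}

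A configuration restricts to an affine map of $K$ into the $k$-dimensional affine space $\ell^{-1}(1)$. A non-zero $\delta\in\Ker A$ satisfies $s(\delta)=0$, so $[\delta^+]$ is defined.

We call a finite set $H$ of linear functionals on $\R^V$ \emph{admissible} if $\sum_{h\in H}h=\kappa s$ for some $\kappa\in\R$. Every finite set lies in an admissible one, since we may add the negatives of its elements. For admissible $H$, let $K^H$ be the join of $K$ and the simplex with vertex set $H\times\{1,\ldots,r-1\}$, so that $K^H\cong K_{|H|}$. The $r-1$ vertices $(h,1),\ldots,(h,r-1)$ form the \emph{cluster} of $h$. We write a point of $K^H$ as $(x,w)$, where $x\in\R^V$ and $w$ consists of the remaining coordinates, and we let $w(h)$ be the sum of the coordinates of $w$ on the cluster of $h$. Define
\[
  A^H(x,w)=\bigl(Ax,\,(h(x)+w(h))_{h\in H}\bigr)\in\R^{k+1}\times\R^H.
\]
This is a configuration of dimension $k+|H|$ on $K^H$, as the functional $(y,z)\mapsto(1-\kappa)\ell(y)+\sum_hz_h$ shows.

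\begin{lemma}
  \label{shadow}
  Let $((x_1,w_1),\ldots,(x_r,w_r))$ be a Tverberg tuple of $A^H$ with common image $(y,z)$.
  \begin{enumerate}
    \item For each $h\in H$, we have $z_h=\max_jh(x_j)$ and $w_i(h)=\max_jh(x_j)-h(x_i)$.
    \item We have $s(x_1)=\cdots=s(x_r)>0$ and $([x_1],\ldots,[x_r])\in T(A)$.
    \item Let $\tau_1,\ldots,\tau_r$ be pairwise disjoint faces of $K^H$ with $(x_j,w_j)\in\tau_j$ for all $j$. If $h\in H$ satisfies $h(x_i)>h(x_j)$ for all $j\ne i$, then $\tau_i$ misses the cluster of $h$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) We have $z_h=h(x_j)+w_j(h)\ge h(x_j)$ for all $j$. The cluster of $h$ has only $r-1$ vertices and the $r$ supports are disjoint, so $w_j(h)=0$ for some $j$.

  \noindent(2) Since $Ax_j=y$, we have $s(x_j)=\ell(y)$ for all $j$. If this number were zero, then all $x_j$ would vanish, and so would all $w_j$ by (1). This is impossible for points of $K^H$.

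  \noindent(3) By (1), $w_j(h)>0$ for each $j\ne i$. Hence the $r-1$ faces $\tau_j$ with $j\ne i$ use up the cluster.
\end{proof}

We call $([x_1],\ldots,[x_r])$ the \emph{shadow} of the given tuple. It depends continuously on the tuple. For $x=(x_1,\ldots,x_r)\in T(A)$, put
\[
  J(x,i)=\{h\in H\mid h(x_i)>h(x_j)\text{ for all }j\ne i\}.
\]
The next lemma says that for large $H$, this set locates the point $x_i$. Distances are Euclidean.

\begin{lemma}
  \label{locate}
  For every configuration $A$ and every $\epsilon>0$, there is a finite set $H_0$ of linear functionals such that the following hold whenever $H\supset H_0$, $x\in T(A)$, $1\le i\le r$ and $0\ne\delta\in\Ker A$.
  \begin{enumerate}
    \item If $h(\delta)\ge0$ for all $h\in J(x,i)$, then $\|[\delta^+]-x_i\|<\epsilon$.
    \item At least two elements $h$ of $J(x,i)$ satisfy $h(\delta)\ne0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
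  We may assume $\|\delta\|=1$, so that the triples $(x,i,\delta)$ form a compact space. Both assertions survive enlarging $H$, so we treat them separately.

  \noindent(1) Consider a triple with $\|[\delta^+]-x_i\|\ge\epsilon$. Since the $x_j$ have disjoint supports, the positive part of a non-negative combination of the vectors $x_i-x_j$ with $j\ne i$ is a multiple of $x_i$. Hence $\delta$ is not such a combination. By the Farkas lemma, there is a functional $h$ with $h(\delta)<0$ and $h(x_i)\ge h(x_j)$ for all $j$. After adding a small positive multiple of $\langle x_i,-\rangle$ to $h$, we have
  \[
    h(\delta)<0\quad\text{and}\quad h(x_i)>h(x_j)\quad(j\ne i).
  \]
  These inequalities persist for nearby triples. The triples with $\|[\delta^+]-x_i\|\ge\epsilon$ form a compact set, so finitely many functionals serve for all of them.

  \noindent(2) The functionals with $h(x_i)>h(x_j)$ for all $j\ne i$ form an open set, which contains $\langle x_i,-\rangle$. So two distinct ones satisfy $h(\delta)\ne0$. They also serve for nearby triples, and compactness applies again.
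\end{proof}

\section{Separation}\label{separation}

This section converts an equivariant map on $\Conf_r(K)$ into subsets of an iterated cone over $K$ which distinguish the members of each Tverberg tuple.

\begin{definition}
  Let $A$ be a configuration on $K$. A \emph{$d$-separation} of $A$ consists of pairs of disjoint compact sets $U_c^0,U_c^1\subset K$ for $c=1,\ldots,d$ such that each Tverberg tuple of $A$ has a member in $U_c^0$ for every $c$, and a member in $U_c^1$ for at least one $c$. It is \emph{strong} if for each $c$, no $r$ points of $U_c^1$ have pairwise disjoint supports.
\end{definition}

\begin{proposition}
  \label{first}
  Let $K$ have $n$ vertices, and let $m=\binom{n+1}{2}$. If there is a $\Sigma_r$-map $\varphi\colon\Conf_r(K)\to S(W^d)$, then $K_m$ has a configuration of dimension $m$ with a $d$-separation.
\end{proposition}

\begin{proof}
  Write $\varphi=(\varphi_{c,i})$ with $1\le c\le d$ and $1\le i\le r$. The functions $\varphi_{c,i}-\min_j\varphi_{c,j}$ are non-negative and have no common zero. Dividing them by their pointwise maximum over all $c$ and $i$, we get continuous functions $\psi_{c,i}$ on $\Conf_r(K)$ such that
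  \begin{equation}
    \label{psi}
    \min_i\psi_{c,i}=0\quad\text{for every }c,\qquad\max_{c,i}\psi_{c,i}=1.
  \end{equation}
  By equivariance, $\psi_{c,i}(x_1,\ldots,x_r)$ depends only on $c$, the set $\{x_1,\ldots,x_r\}$ and its element $x_i$.

  Take the configuration $A=s\colon\R^V\to\R$ of dimension $0$, for which $T(A)=\Conf_r(K)$. Let $H$ consist of the functionals $h_v(x)=x_v$ for $v\in V$ and $h_{uv}(x)=x_u+x_v$ for distinct $u,v\in V$. It has $m$ elements whose sum is $ns$, so it is admissible.

  Consider a Tverberg tuple $((x_j,w_j))_j$ of $A^H$ with common image $(y,z)$, and let $z_v,z_{uv}$ be the coordinates of $z$ at $h_v,h_{uv}$. By Lemma \ref{shadow}, $z_v$ is the $v$-th coordinate of $x_1+\cdots+x_r$. If $z_u,z_v>0$, then $z_{uv}=z_u+z_v$ when $u$ and $v$ lie in the support of the same $x_j$, and $z_{uv}=\max(z_u,z_v)<z_u+z_v$ otherwise. Hence $z$ determines the set $\{x_1,\ldots,x_r\}$. As $(y,z)=A^H(x_i,w_i)$, the single point $(x_i,w_i)$ determines both this set and its element $x_i$. It therefore determines the value of $\psi_{c,i}$ at the shadow.

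  For $e=0,1$, let $U_c^e$ be the set of points which, for some $i$, are the $i$-th member of a Tverberg tuple of $A^H$ at whose shadow $\psi_{c,i}$ equals $e$. These sets are compact, and $U_c^0\cap U_c^1=\emptyset$ by the previous paragraph. By \eqref{psi}, they form a $d$-separation.
\end{proof}

This already gives a converse to \eqref{test map} if we do not require the map to be good.

\begin{corollary}
  \label{plain}
  Under the assumptions of Proposition \ref{first}, there is an almost $r$-embedding $K_m\to\R^{m+d}$ whose first $m$ coordinates are affine.
\end{corollary}

\begin{proof}
  Append to the affine map $K_m\to\R^m$ continuous functions $g_1,\ldots,g_d$ with $g_c=0$ on $U_c^0$ and $g_c=1$ on $U_c^1$. On each Tverberg tuple, some $g_c$ takes both values.
\end{proof}

\begin{remark}
  \label{CW}
  Corollary \ref{plain} extends to a finite regular CW complex $X$, with affine understood on the barycentric subdivision of $X$. Apply the proof of Proposition \ref{first} to this subdivision, and keep only the Tverberg tuples which lie in pairwise disjoint faces of $X*\Delta^{(r-1)m-1}$. They form a compact set, and their shadows lie in $\Conf_r(X)$, where $\varphi$ is defined.
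\end{remark}

For starlike maps we need a strong separation. We get one from the following lemma. For $x\in T(A)$, consider the closed convex cone
\[
  N(x,i)=\{h\in(\R^V)^*\mid h(x_i)\ge h(x_j)\text{ for all }j\}.
\]

\begin{lemma}
  \label{tiling}
  Let $x^1,\ldots,x^r\in T(A)$ and $1\le i_1,\ldots,i_r\le r$. If the cones $N_k=N(x^k,i_k)$ for $k=1,\ldots,r$ cover $(\R^V)^*$, then every member of $x^1$ is one of the points $x^1_{i_1},\ldots,x^r_{i_r}$.
\end{lemma}

\begin{proof}
  Choose $h$ at random, with independent standard Cauchy coordinates. A convex combination of independent standard Cauchy variables is standard Cauchy. So for $x\in T(A)$, the variables $h(x_1),\ldots,h(x_r)$ are independent and have the same continuous distribution. Hence each $N_k$ has probability $1/r$. Since these $r$ cones cover the space and the density of $h$ is positive, their interiors are pairwise disjoint.

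  The vectors $x_i-x_j$ with $j\ne i$ are linearly independent, so $N(x,i)$ is full-dimensional and they are its inner facet normals. Fix $j\ne i_1$, and let $F$ be the facet of $N_1$ with normal $x^1_{i_1}-x^1_j$. Each point of $F$ is a limit of points outside $N_1$, so $F\subset N_2\cup\cdots\cup N_r$. Thus $F\cap N_k$ has the dimension of $F$ for some $k\ge2$. This convex set misses the interior of $N_k$, so it lies in a facet of $N_k$. The cones $N_1$ and $N_k$ lie on opposite sides of the hyperplane spanned by $F$, since otherwise their interiors would meet. Therefore
  \[
    x^1_j-x^1_{i_1}=\lambda(x^k_{i_k}-x^k_{j'})
  \]
  for some $\lambda>0$ and $j'\ne i_k$. Taking positive parts, we get $x^1_j=\lambda x^k_{i_k}$, and applying $s$ gives $\lambda=1$.
\end{proof}

\begin{proposition}
  \label{second}
  If a configuration $A$ has a $d$-separation, then $A^H$ has a strong $d$-separation for some admissible $H$.
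\end{proposition}

\begin{proof}
  Consider the compact space of all data $(c,x^1,i_1,\ldots,x^r,i_r)$ with $x^k\in T(A)$ and $x^k_{i_k}\in U_c^1$ for all $k$. Since $x^1$ has a member in $U_c^0$, Lemma \ref{tiling} shows that some functional lies in none of the cones $N(x^k,i_k)$. This is an open condition on the data. So there is an admissible $H$ which contains such a functional for all data.

  For $e=0,1$, let $\widetilde{U}_c^e$ be the set of members $(x_i,w_i)$ of Tverberg tuples of $A^H$ such that $[x_i]\in U_c^e$. By Lemma \ref{shadow}, these sets form a $d$-separation of $A^H$. Take any $r$ points of $\widetilde{U}_c^1$, the $k$-th being the $i_k$-th member of a tuple with shadow $x^k$. Some $h\in H$ lies in none of the cones $N(x^k,i_k)$. By Lemma \ref{shadow}(1), the support of each of the $r$ points meets the cluster of $h$. As the cluster has $r-1$ vertices, these supports are not pairwise disjoint.
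\end{proof}

\section{Starlike map}\label{starlike map}

This section proves the first statement of Theorem \ref{main}. We will prescribe the images of the faces, so we begin with a lemma that produces a map from its images.

\begin{lemma}
  \label{realization}
  Suppose that a contractible compact polyhedron $C(\sigma)\subset\R^k$ is assigned to each face $\sigma$ of a complex $L$, so that $C(\sigma)\subset C(\tau)$ for $\sigma\subset\tau$ and $C(v)$ is a point for each vertex $v$. Then there is a continuous map $f\colon L\to\R^k$ with $f(\sigma)=C(\sigma)$ for all $\sigma$. If $\dim C(\sigma)\le\dim\sigma$ for all $\sigma$, then $f$ can be chosen piecewise linear.
\end{lemma}

\begin{proof}
  We build $f$ over the skeleta. Let $\dim\sigma\ge1$, and assume that $f$ is defined on $\partial\sigma$, with values in $C(\sigma)$. Triangulate $C(\sigma)$. For each simplex of the triangulation, choose a simplex of dimension $\dim\sigma$ in the interior of $\sigma$, so that the chosen simplices are disjoint. Map each chosen simplex onto the corresponding simplex of $C(\sigma)$. This can be done affinely if $\dim C(\sigma)\le\dim\sigma$, and by a space-filling curve in general. Since $C(\sigma)$ is contractible, the map extends to a surjection $\sigma\to C(\sigma)$. In the affine case, relative simplicial approximation \cite{Z} makes the extension piecewise linear.
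\end{proof}

We will also use joins. For subsets $X_i$ and $Y_i$ of two skew affine subspaces, with the convention $X*\emptyset=\emptyset*X=X$, we have
\begin{equation}
  \label{join formula}
  \bigcap_i(X_i*Y_i)=\Bigl(\bigcap_iX_i\Bigr)*\Bigl(\bigcap_iY_i\Bigr).
\end{equation}
For general almost $r$-embeddings, the next lemma appears in \cite{BFZ2}.

\begin{lemma}
  \label{join}
  If $f\colon K\to\R^d$ and $f'\colon K'\to\R^{d'}$ are almost $r$-embeddings, then so is their join $K*K'\to\R^{d+d'+1}$. If both maps are good, starlike or piecewise linear, then the join has the same property.
\end{lemma}

\begin{proof}
  The join sends $(1-t)x+tx'$ to $((1-t)f(x),tf'(x'),t)$, so it maps $\sigma*\sigma'$ onto $f(\sigma)*f'(\sigma')$. It is piecewise linear if $f$ and $f'$ are. The other claims follow from \eqref{join formula}, because $X*Y$ is contractible if $X$ is, and is star-shaped if $X$ is.
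\end{proof}

The constant map $\Delta^{r-2}\to\R^0$ is an affine almost $r$-embedding. Joining with it raises $m$ by one, so it suffices to prove Theorem \ref{main} for one value of $m$.

We now fix the data used in this section and the next. Assume that there is a $\Sigma_r$-map $\Conf_r(K)\to S(W^d)$. By Propositions \ref{first} and \ref{second}, some $K_k$ has a configuration $A$ of dimension $k$ with a strong $d$-separation $(U_c^0,U_c^1)$. From now on, $V$ denotes the vertex set of $K_k$. By compactness, we can choose $\epsilon>0$ such that for every $c$:
\begin{enumerate}
  \item[(a)] every point of $U_c^0$ is at distance at least $2\epsilon$ from every point of $U_c^1$;
  \item[(b)] no $r$ points of the standard simplex in $\R^V$, each at distance less than $\epsilon$ from $U_c^1$, have pairwise disjoint supports.
\end{enumerate}
Let $H$ be an admissible set containing the set $H_0$ of Lemma \ref{locate} as well as all coordinate functionals and their negatives. Put $m=k+|H|$ and $L=(K_k)^H\cong K_m$. Then $A^H$ maps $L$ into an $m$-dimensional affine space $\Lambda$.

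Let $a_v\in\Lambda$ be the image of $v\in V$, and let $a_h\in\Lambda$ be the common image of the cluster of $h\in H$. The linear relations among the vectors $a_u$, $u\in V\sqcup H$, have exactly the coefficient vectors
\[
  \widehat{\delta}=\bigl(\delta,(-h(\delta))_{h\in H}\bigr)\in\R^{V\sqcup H}\qquad(\delta\in\Ker A).
\]
For a face $\sigma$ of $L$, let $\bar{\sigma}\subset V\sqcup H$ consist of the vertices of $\sigma$ in $V$ and the functionals whose clusters meet $\sigma$. Put
\begin{align*}
  P(\sigma)&=A^H(\sigma)=\conv\{a_u\mid u\in\bar{\sigma}\},\\
  R(\sigma)&=\{\delta\in\Ker A-\{0\}\mid\text{all positive coordinates of }\widehat{\delta}\text{ belong to }\bar{\sigma}\}.
\end{align*}
We call $\sigma$ \emph{free} if $R(\sigma)=\emptyset$. Every vertex is free, because for $\delta\ne0$ the vector $\widehat{\delta}$ has a positive coordinate in $V$ and another in $H$. Let $E(\sigma)$ be the union of the polytopes $P(\rho)$ over all free faces $\rho\subset\sigma$. The sets $P(\sigma)$, $R(\sigma)$ and $E(\sigma)$ increase with $\sigma$.

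\begin{lemma}
  \label{free}
  Let $\sigma$ and $\tau$ be faces of $L$.
  \begin{enumerate}
    \item Each point of $E(\tau)$ has only one expression as a convex combination of the points $a_u$, $u\in V\sqcup H$.
    \item If $R(\sigma)\cap R(\tau)=\emptyset$, then $P(\sigma)\cap E(\tau)=\conv\{a_u\mid u\in\bar{\sigma}\cap\bar{\tau}\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The point has an expression supported in $\bar{\rho}$ for a free face $\rho$. Subtracting a different expression from it would give a relation $\widehat{\delta}$ with $\delta\in R(\rho)$.

  \noindent(2) By (1), the unique expression of a point of $P(\sigma)\cap E(\tau)$ is supported in $\bar{\sigma}\cap\bar{\tau}$. Conversely, if $\bar{\sigma}\cap\bar{\tau}$ is non-empty, then it equals $\bar{\rho}$ for some face $\rho\subset\tau$. This face is free since $R(\rho)\subset R(\sigma)\cap R(\tau)$. So $P(\rho)\subset P(\sigma)\cap E(\tau)$.
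\end{proof}

A non-zero $\delta\in\Ker A$ is called \emph{$c$-high} if $[\delta^+]$ is at distance less than $\epsilon$ from $U_c^1$. A face $\sigma$ of $L$ is called
\begin{itemize}
  \item \emph{$c$-small} if no element of $R(\sigma)$ is $c$-high;
  \item \emph{$c$-hollow} if every element of $R(\sigma)$ is $c$-high;
  \item \emph{thin} if every non-zero relation $\widehat{\delta}$ has at least two non-zero coordinates outside $\bar{\sigma}$.
\end{itemize}
All three properties pass to subfaces, and a face is both $c$-small and $c$-hollow exactly when it is free. Thinness will be needed only in Section \ref{PL map}. By Lemma \ref{free}(2),
\begin{equation}
  \label{convex}
  P(\sigma)\cap E(\tau)\text{ is convex if }\sigma\text{ is }c\text{-small and }\tau\text{ is }c\text{-hollow}.
\end{equation}

\begin{lemma}
  \label{key}
  Let $\tau_1,\ldots,\tau_r$ be pairwise disjoint faces of $L$.
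  \begin{enumerate}
    \item For every $c$, some $\tau_j$ is $c$-small.
    \item If $p\in P(\tau_1)\cap\cdots\cap P(\tau_r)$, then there are $c$ and $i$ such that $\tau_i$ is $c$-hollow and thin, and $p\notin E(\tau_i)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Otherwise, there is a $c$-high $\delta_j\in R(\tau_j)$ for each $j$. The support of $[\delta_j^+]$ lies in $\tau_j$, which contradicts (b).

  \noindent(2) Choose $(x_j,w_j)\in\tau_j$ with image $p$. These points form a Tverberg tuple of $A^H$. Let $x'=([x_1],\ldots,[x_r])$ be its shadow, and choose $c$ and $i$ with $[x_i]\in U_c^1$. By Lemma \ref{shadow}(3), $J(x',i)$ is disjoint from $\bar{\tau}_i$. Hence every $\delta\in R(\tau_i)$ satisfies $h(\delta)\ge0$ for all $h\in J(x',i)$, and it is $c$-high by Lemma \ref{locate}(1). So $\tau_i$ is $c$-hollow, and it is thin by Lemma \ref{locate}(2). Finally, $x_1\ne x_2$ because they are non-zero with disjoint supports. Thus $p$ has two different expressions as a convex combination of the $a_u$, and $p\notin E(\tau_i)$ by Lemma \ref{free}(1).
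\end{proof}

\begin{proof}[Proof of the first statement of Theorem \ref{main}]
  Regard $\Lambda$ as an affine subspace of $\R^{m+d}$, and choose points $o_1,\ldots,o_d$ which together with $\Lambda$ span $\R^{m+d}$ affinely. For a face $\sigma$ of $L$, put
  \[
    X(\sigma)=
    \begin{cases}
      E(\sigma)&\text{if }\sigma\text{ is }c\text{-hollow for some }c,\\
      P(\sigma)&\text{otherwise},
    \end{cases}
  \]
  and
  \[
    O(\sigma)=\conv\{o_c\mid\sigma\text{ is not }c\text{-small}\},\qquad C(\sigma)=X(\sigma)*O(\sigma).
  \]
  Since hollowness and smallness pass to subfaces, $C(\sigma)$ increases with $\sigma$. Since vertices are free, $C(v)$ is a point for each vertex $v$.

  Let $\mathcal{F}$ be a non-empty family of faces. By \eqref{join formula},
  \[
    \bigcap_{\sigma\in\mathcal{F}}C(\sigma)=\Bigl(\bigcap_{\sigma\in\mathcal{F}}X(\sigma)\Bigr)*\Bigl(\bigcap_{\sigma\in\mathcal{F}}O(\sigma)\Bigr).
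  \]
  If for some $c$ no member of $\mathcal{F}$ is $c$-small, then this polyhedron is star-shaped about $o_c$. Otherwise, the second factor is empty. The first factor is the intersection of the polytope $Q=\bigcap_{\sigma\in\mathcal{F}}P(\sigma)$ with the sets $E(\tau)$ for those $\tau\in\mathcal{F}$ which are $c$-hollow for some $c$. For each such $\tau$ and $c$, the family has a $c$-small member, so $Q\cap E(\tau)$ is convex by \eqref{convex}. Hence the whole intersection is convex or empty. In particular, each $C(\sigma)$ is star-shaped, and Lemma \ref{realization} gives a starlike map $f\colon L\to\R^{m+d}$ with $f(\sigma)=C(\sigma)$.

  Suppose that $\tau_1,\ldots,\tau_r$ are pairwise disjoint and that $p$ lies in all $C(\tau_j)$. By Lemma \ref{key}(1), the sets $O(\tau_j)$ have no common point, so $p\in X(\tau_j)\subset P(\tau_j)$ for all $j$. Lemma \ref{key}(2) then gives an index $i$ with $X(\tau_i)=E(\tau_i)$ and $p\notin E(\tau_i)$, a contradiction. Therefore $f$ is an almost $r$-embedding.
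\end{proof}

\section{Piecewise linear map}\label{PL map}

This section completes the proof of Theorem \ref{main} and deduces Theorem \ref{counterexample}. The sets $C(\sigma)$ above may have larger dimension than $\sigma$, so they need not be images of faces under a piecewise linear map. We replace them with sets of smaller dimension. Assume $d=1$, keep the data of Section \ref{starlike map}, and drop the index $c$. Divide the faces of $L$ into three types:
\begin{enumerate}
  \item[I.] the small faces;
  \item[II.] the faces which are hollow and thin but not free;
  \item[III.] all other faces.
\end{enumerate}
A subface of a face of type I has type I, and a subface of a face of type II is free or has type II. Let $Z$ be the union of the polytopes $P(\tau)$ over all faces $\tau$ of type II. Define compact polyhedra in $\Lambda\times\R\cong\R^{m+1}$ by
\[
  C'(\sigma)=
  \begin{cases}
    P(\sigma)\times\{0\}&\text{for type I},\\
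    (P(\sigma)\times\{1\})\cup(E(\sigma)\times[0,1])&\text{for type II},\\
    (P(\sigma)\times\{0\})\cup((P(\sigma)\cap Z)\times[0,1])&\text{for type III}.
  \end{cases}
\]

\begin{lemma}
  \label{cups}
  The following statements hold.
  \begin{enumerate}
    \item If $\sigma\subset\tau$, then $C'(\sigma)\subset C'(\tau)$.
    \item Each $C'(\sigma)$ has dimension at most $\dim\sigma$.
    \item Each intersection of sets $C'(\sigma)$ is empty or contractible.
    \item If $\tau_1,\ldots,\tau_r$ are pairwise disjoint, then $C'(\tau_1)\cap\cdots\cap C'(\tau_r)=\emptyset$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) This is clear if $\sigma$ and $\tau$ have the same type. If $\tau$ has type II and $\sigma$ does not, then $\sigma$ is free and $P(\sigma)\subset E(\tau)$. If $\tau$ has type III, then $C'(\tau)$ contains $P(\sigma)\times\{0\}$, and it contains $P(\sigma)\times[0,1]$ when $\sigma$ has type II. There are no other cases.

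  \noindent(2) Type I is clear. If $\sigma$ has type II, then it is not free, so $\dim E(\sigma)<\dim\sigma$. Let $\sigma$ have type III. We must show that $\dim(P(\sigma)\cap P(\tau))<\dim\sigma$ for each $\tau$ of type II. If not, then $P(\sigma)$ lies in the affine hull of $P(\tau)$. For $u\notin\bar{\tau}$, the point $a_u$ is not in this affine hull, since $\tau$ is thin. Hence $\bar{\sigma}\subset\bar{\tau}$. Then $\sigma$ is hollow and thin, so it is free or has type II, a contradiction.

  \noindent(3) Let $\mathcal{F}$ be a non-empty family of faces, and put $Q=\bigcap_{\sigma\in\mathcal{F}}P(\sigma)$. Let $Q'$ be the intersection of $Q$ with the sets $E(\tau)$ for all $\tau\in\mathcal{F}$ of type II. If $\mathcal{F}$ has a member of type I, then the intersection is $Q'\times\{0\}$, which is convex by \eqref{convex}. If $\mathcal{F}$ has a member of type II and none of type I, then $Q\subset Z$ and the intersection is $(Q\times\{1\})\cup(Q'\times[0,1])$. If all members have type III, then it is $(Q\times\{0\})\cup((Q\cap Z)\times[0,1])$. In the last two cases, it deformation retracts onto a copy of the convex set $Q$.

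  \noindent(4) Let $(p,t)$ be a common point. By Lemma \ref{key}(1), some $\tau_j$ has type I, so $t=0$. By Lemma \ref{key}(2), some $\tau_i$ is hollow and thin with $p\notin E(\tau_i)$. Since $p\in P(\tau_i)$, this face is not free, so it has type II. Then $(p,0)\notin C'(\tau_i)$, a contradiction.
\end{proof}

\begin{proof}[Proof of the second statement of Theorem \ref{main}]
  By Lemmas \ref{cups} and \ref{realization}, there is a piecewise linear map $f\colon L\to\R^{m+1}$ with $f(\sigma)=C'(\sigma)$ for all $\sigma$. It is a good almost $r$-embedding by Lemma \ref{cups}(3) and (4).
\end{proof}

The only outside input for Theorem \ref{counterexample} is the following result of \"Ozaydin \cite{O}; see also \cite{BZ,MW1}. It also follows from Lemma \ref{Sylow} below.

\begin{lemma}
  \label{Ozaydin}
  If $r$ is not a prime power, then every finite free $\Sigma_r$-complex of dimension at most $r-1$ admits a $\Sigma_r$-map to $S(W)$.
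\end{lemma}

\begin{proof}[Proof of Theorem \ref{counterexample}]
  Let $K=\Delta^{2r-2}$. Then $\Conf_r(K)$ is a free $\Sigma_r$-complex of dimension $r-1$, so it admits a $\Sigma_r$-map to $S(W)$ by Lemma \ref{Ozaydin}. Apply Theorem \ref{main} with $d=1$, and put $D=m+2$. The complex $K_m$ is a simplex with $D(r-1)+1$ vertices, so we obtain maps
  \[
    \Delta^{D(r-1)}\to\R^{D-1}
  \]
  of both required kinds. Now let $d\ge D-1$ and $q=\lfloor(d+1)/D\rfloor$. Join $q$ copies of one of these maps and $d+1-qD$ copies of the constant map $\Delta^{r-2}\to\R^0$. The source is a simplex with $(d+1)(r-1)+q$ vertices, and the target is $\R^d$. By Lemma \ref{join}, the join is an almost $r$-embedding of the same kind.
\end{proof}

\begin{remark}
  Lemma \ref{Ozaydin} and Corollary \ref{plain} alone give a counterexample to the topological Tverberg conjecture in dimension $r(2r-1)+1$ which is affine in all but one coordinate. The same complex $\Delta^{2r-2}$ shows that the cones in Theorem \ref{main} cannot be omitted, since it is $(1,r)$-Tverberg for every $r$ \cite[Theorem 3.3]{BZ}.
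\end{remark}

\section{Stable Tverberg property}\label{stable property}

This section proves Corollary \ref{stable} and poses two problems. For condition (4), we need to pass from Sylow subgroups to $\Sigma_r$. We use \"Ozaydin's transfer argument with stable cohomotopy in place of cohomology.

We recall the following facts from \cite[Part II]{CJ}. A real vector bundle $\xi$ of rank $n$ over a finite complex $B$ has an Euler class $\gamma(\xi)$ in the twisted stable cohomotopy group $\omega^0(B;-\xi)$, which is a module over the stable cohomotopy ring $\omega^0(B)$. This class is natural, and it vanishes if $\xi$ has a nowhere zero section. The converse holds if $\dim B<2(n-1)$. A $k$-fold covering $q\colon B'\to B$ has a transfer $q_!$ satisfying $q_!q^*(a)=q_!(1)a$, where $q_!(1)\in\omega^0(B)$ restricts to $k$ at each point. An element of $\omega^0(B)$ which restricts to zero at each point is nilpotent.

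\begin{lemma}
  \label{Sylow}
  Let $Y$ be a finite free $\Sigma_r$-complex with $\dim Y<2(d(r-1)-1)$. If $r$ is a power of a prime $p$, assume that there is a map $Y\to S(W^d)$ which is equivariant for a Sylow $p$-subgroup of $\Sigma_r$. Then there is a $\Sigma_r$-map $Y\to S(W^d)$.
\end{lemma}

\begin{proof}
  Let $\xi$ be the bundle $Y\times_{\Sigma_r}W^d$ over $B=Y/\Sigma_r$. We have to show $\gamma(\xi)=0$. For each prime $p\le r$, there is a $G_p$-map $Y\to S(W^d)$ for a Sylow $p$-subgroup $G_p$. This is the assumption if $r$ is a power of $p$. Otherwise $G_p$ is not transitive, so it fixes a point of $S(W^d)$. Hence $\gamma(\xi)$ pulls back to zero along the covering $q_p\colon Y/G_p\to B$, and $(q_p)_!(1)\gamma(\xi)=0$. The degrees of these coverings have greatest common divisor $1$. So an integer combination of the elements $(q_p)_!(1)$ restricts to $1$ at each point. This combination is a unit which annihilates $\gamma(\xi)$.
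\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
  Clearly (1) implies (2). Theorem \ref{main} applied to $K_m$ shows that (2) implies (3), because $(K_m)_{m'}=K_{m+m'}$. By \eqref{test map}, (3) implies (1).

  Let $r$ be a prime. We view the deleted join of a complex as the space of $r$-tuples $(x_1,\ldots,x_r)$ of non-negative vectors with $\sum_is(x_i)=1$ whose supports are pairwise disjoint and are faces or empty. Let $M_m$ be the join of $(r-1)m$ copies of the discrete set $\Z/r$. Then
  \[
    (K_m)^{*r}_\Delta=K^{*r}_\Delta*M_m.
  \]
  Both $M_m$ and $S(W^m)$ are free $\Z/r$-complexes which have dimension $(r-1)m-1$ and are $((r-1)m-2)$-connected. So there are $\Z/r$-maps between them in both directions. See \cite[Chapters 5 and 6]{Ma} for these standard facts.

  Suppose that (1) fails, and let $f\colon K_m\to\R^{d+m}$ be an almost $r$-embedding. The map
  \[
    (x_i)_i\mapsto\bigl(s(x_i),s(x_i)f([x_i])\bigr)_i,
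  \]
  whose $i$-th entry is understood to be zero if $x_i=0$, sends $(K_m)^{*r}_\Delta$ to the complement of the diagonal in $(\R^{d+1+m})^r$. It gives a $\Z/r$-map $K^{*r}_\Delta*M_m\to S(W^{d+1+m})$, so (4) fails.

  Suppose that (4) fails. Joining with the identity map of $S(W)$ repeatedly, we get $\Z/r$-maps $(K_m)^{*r}_\Delta\to S(W^{d+1+m})$ for all large $m$. Among $r$ points of $K_{m+1}=K_m*\Delta^{r-2}$ with pairwise disjoint supports, at least one lies in $K_m$. So discarding the last $r-1$ coordinates and rescaling defines an equivariant map $\Conf_r(K_{m+1})\to(K_m)^{*r}_\Delta$. Thus there is a $\Z/r$-map
  \[
    \Conf_r(K_{m+1})\to S(W^{d+m+1}).
  \]
  If $K$ has $n$ vertices, then the source has dimension at most $n+(r-1)m$. For large $m$, this is less than $2((d+m+1)(r-1)-1)$. Since $\Z/r$ is a Sylow subgroup of $\Sigma_r$, Lemma \ref{Sylow} shows that (3) fails.
\end{proof}

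\begin{remark}
  By Remark \ref{CW}, conditions (1) and (3) are equivalent for finite regular CW complexes as well. They are stronger than being $(d,r)$-Tverberg. For example, $\partial\Delta^{d+1}$ is $(d,2)$-Tverberg, while its cone embeds into $\R^{d+1}$. So Corollary \ref{stable} does not settle the question of \cite{HKTT} for a single complex without cones.
\end{remark}

The sets $H$ in Lemma \ref{locate} and Proposition \ref{second} come from compactness, so our proof gives no explicit value of $D$.

\begin{problem}
  For $r$ not a prime power, find the least $d$ for which there is a good almost $r$-embedding $\Delta^{(d+1)(r-1)}\to\R^d$.
\end{problem}

When $r\ge d+2$, Helly's theorem shows that the $r$-fold intersections in a good cover of a subset of $\R^d$ are determined by the $(d+1)$-fold ones. This suggests that good maps may be more rigid in that range.

\begin{problem}
  Does Question \ref{question} have an affirmative answer when $r\ge d+2$?
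\end{problem}

\end{document}
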